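\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\Kdim}{\mathsf{dim}}
\DeclareMathOperator{\edim}{\mathsf{edim}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Ass}{\mathsf{Ass}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
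\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Pfin}[1]{\mathcal{P}_{#1}^{<\aleph_0}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Qt}{\widetilde{Q}}

\title[The finite type over arbitrary commutative rings]{The finite type of modules of bounded projective dimension over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $R$ be any commutative ring. We show that the modules of projective dimension at most $k$ generate a cotorsion pair of finite type exactly when the total ring of quotients of $R/\xx$ is perfect for every regular sequence $\xx$ of length less than $k$. This removes the noetherian hypothesis from a theorem of Hrbek and Le Gros. We also determine the individual modules which are summands of modules filtered by strongly finitely presented ones. Over a noetherian ring they are singled out by the Auslander--Buchsbaum inequality, and over any commutative ring we describe the left-hand class of every tilting cotorsion pair. Finally, we classify the commutative noetherian rings over which no direct summands are needed, and we prove the finite type over noncommutative noetherian rings satisfying Auslander's condition.
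\end{abstract}
\maketitle

\section{Introduction}

Over any ring, the class $\Pcal_k$ of modules of projective dimension at most $k$ is the left-hand class of a complete cotorsion pair, because its members are filtered by members of bounded size \cite{AEJO}. The smallest building blocks one can hope for form the class $\Pfin{k}$ of modules in $\Pcal_k$ with a resolution by finitely generated projectives. Let $\Acal_k$ be the class of direct summands of $\Pfin{k}$-filtered modules. The cotorsion pair $(\Pcal_k,\Pcal_k^\perp)$ is of finite type, or equivalently is a tilting cotorsion pair, precisely when $\Pcal_k=\Acal_k$.

The problem of deciding when this happens was taken up by Bazzoni and Herbera. They solved it for $k=1$ over orders in $\aleph_0$-noetherian rings of small finitistic dimension zero \cite[Theorem 7.2]{BH09}. For commutative rings, the relation between $\Pcal_1$, the divisible modules and perfect rings of quotients was studied further in \cite{F17,FS18}. For higher $k$, Hrbek and Le Gros first treated the case where $k$ is the Krull dimension \cite{HLG23}. They then proved that over a commutative \emph{noetherian} ring, $(\Pcal_k,\Pcal_k^\perp)$ is of finite type if and only if Serre's condition $(S_k)$ holds \cite[Theorem A]{HLG24}. Our main result solves the problem for all commutative rings. We write $Q(A)$ for the total ring of quotients of $A$.

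\begin{mainthm}\label{A}
Let $R$ be a commutative ring and $k\geq0$. The following are equivalent.
\begin{itemize}
\item[(i)] The cotorsion pair $(\Pcal_k,\Pcal_k^\perp)$ is of finite type.
\item[(ii)] The ring $Q(R/\xx)$ is perfect for every regular sequence $\xx$ of length less than $k$.
\item[(iii)] Every module in $\Pcal_k$ is a direct summand of a module filtered by cyclic modules $R/\xx$, with $\xx$ a regular sequence of length at most $k$.
\end{itemize}
\end{mainthm}

For noetherian rings, (ii) is $(S_k)$. The rings satisfying (ii) for all $k$ are the regularly subperfect rings, introduced by Fuchs and Olberding \cite{FO} as a non-noetherian version of Cohen--Macaulay rings.

For countably presented modules, our proof of (ii)$\Rightarrow$(iii) follows the induction on regular elements from \cite{HLG24}. There the reduction to such modules comes from noetherianity. We obtain it from condition (ii) itself. The proof of (i)$\Rightarrow$(ii) is different from the one in \cite{HLG24} and makes no use of the Krull dimension.

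When the finite type fails, one would like to know which modules belong to $\Acal_k$. For countably presented modules there is a criterion in terms of direct limits and relative Mittag-Leffler conditions \cite[Theorem 9.5]{AH08}. Over a commutative noetherian ring we find a simple answer for all modules. It is a projective counterpart of the description of Tor-pairs by local depth conditions in \cite{HHLG}.

\begin{mainthm}\label{B}
Let $R$ be a commutative noetherian ring, $k\geq0$ and $M\in\Pcal_k$. Then $M\in\Acal_k$ if and only if
\[
\pd_{R_\pp}M_\pp\leq\depth R_\pp\quad\text{for every }\pp\in\Spec R.
\]
\end{mainthm}

Without noetherianity, the localisations at primes do not suffice. Hrbek and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{HS20} classified the $n$-tilting cotorsion pairs $(\Acal,\Tcal)$ over a commutative ring by sequences $(\Gcal_0,\dots,\Gcal_{n-1})$ of Gabriel topologies, and described the right-hand class $\Tcal$. We describe the left-hand class, which includes $\Acal_n$ as a special case. Let $R(\Gcal)$ be the localisation of $R[X]$ at the polynomials whose coefficients generate an ideal in $\Gcal$.

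\begin{mainthm}\label{C}
Let $R$ be a commutative ring and $(\Acal,\Tcal)$ the $n$-tilting cotorsion pair given by $(\Gcal_0,\dots,\Gcal_{n-1})$. Then $M\in\Acal$ if and only if $\pd_RM\leq n$ and
\[
\pd_{R(\Gcal_j)}\bigl(M\otimes_RR(\Gcal_j)\bigr)\leq j\quad\text{for all }0\leq j<n.
\]
\end{mainthm}

The introduction of \cite{HLG24} raises the question of when the modules in $\Pcal_k$ are filtered by $\Pfin{k}$, and the main theorem there answers it up to direct summands. The answer without summands turns out to be very different.

\begin{mainthm}\label{D}
Let $R$ be a commutative noetherian ring and $k\geq1$. Every module in $\Pcal_k$ is $\Pfin{k}$-filtered if and only if $R$ is a finite product of artinian rings and regular rings of Krull dimension at most $k+1$.
\end{mainthm}

Lastly, the method behind Theorem~\ref{C} extends the Gorenstein case of \cite{HLG24} to noncommutative rings. Over an Iwanaga--Gorenstein ring, the finite type of $\Pcal_k$ is known when $k$ is the self-injective dimension \cite{AHHT06}. The hypothesis below is a weak form of Auslander's condition, see \cite{AB69,HI07}.

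\begin{mainthm}\label{E}
Let $R$ be a left and right noetherian ring and $k\geq0$. Assume that $\Ext^i_{R^{\mathrm{op}}}(\Ext^q_R(L,R),R)=0$ for all finitely generated right modules $L$ and all $0\leq i<q\leq k$. Then the cotorsion pair $(\Pcal_k,\Pcal_k^\perp)$ of right modules is of finite type.
\end{mainthm}

This applies, for every $k$, to all Auslander--Gorenstein rings, such as Weyl algebras and enveloping algebras of finite dimensional Lie algebras \cite{Bj89}. The condition is only sufficient, and we do not have a characterisation for noncommutative rings.

\section{Preliminaries}

Let $R$ be an associative unital ring. Modules are right modules unless stated otherwise. We write $\Pcal_k(R)$ when the ring needs to be specified.

\subsection{}\label{ss:filt}
For a set of modules $\Scal$, let $\Filt(\Scal)$ be the class of unions of continuous well-ordered chains which start at $0$ and have consecutive factors in $\Scal$. Let $\Filt(\Scal)^\oplus$ be the class of their direct summands. The symbol $\perp_1$ denotes orthogonality with respect to $\Ext^1_R$, and $\perp$ with respect to all $\Ext_R^{i}$, $i>0$.

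Eklof's Lemma says that ${}^{\perp_1}N$ is closed under filtrations for every module $N$. Applying it to cosyzygies, the same holds for the kernel of $\Ext^i_R(-,N)$, $i>0$, and hence for each $\Pcal_k$. If $R\in\Scal$, then $\Filt(\Scal)^\oplus={}^{\perp_1}(\Scal^{\perp_1})$, so this class is closed under filtrations too. See \cite{ET01} and \cite[\S6]{GT12}.

In particular, $\Acal_k=\Filt(\Pfin{k})^\oplus\subseteq\Pcal_k$ and $\Tcal_k=(\Pfin{k})^\perp$ form a cotorsion pair, and $\Tcal_k$ is the smallest $k$-tilting class. The pair $(\Pcal_k,\Pcal_k^\perp)$ is of finite type if and only if $\Pcal_k=\Acal_k$ \cite[Proposition 4.1]{BH09}. We always have $\Pcal_0=\Acal_0=\Filt(\{R\})^\oplus$.

\subsection{}\label{ss:based}
A \emph{based complex of length $k$} is a complex $P$ of free modules $P_k\to\dots\to P_0$ with a chosen homogeneous basis $B$. It is a \emph{resolution} if $H_i(P)=0$ for $i>0$. By the Eilenberg swindle, every module in $\Pcal_k$, $k\geq1$, has a based resolution of length $k$. For $Y\subseteq B$, let $P_Y$ be the span of $Y$.

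Suppose that $P$ resolves $M$, that $P_Y$ is a subcomplex, and that $P/P_Y$ is a resolution. The long exact homology sequence shows that $P_Y$ resolves a submodule $M_Y$ of $M$, and that $P/P_Y$ resolves $M/M_Y$.

\subsection{}\label{ss:contr}
Let $C$ be a bounded complex of projective modules. A \emph{contraction of $C$ above $j$} is a linear map $h\colon C\to C$ of degree one such that $dh+hd=1$ on $C_i$ for all $i>j$. It satisfies $dhd=d$ on these $C_i$. A contraction above $j$ exists if and only if $H_i(C)=0$ for $i>j$ and $\Coker(C_{j+1}\to C_j)$ is projective. Thus a projective resolution of $M$ has one if and only if $\pd M\leq j$.

\subsection*{Commutative rings} For the rest of this section, $R$ is commutative.

\subsection{}\label{ss:reg}
A sequence $\xx=(x_1,\dots,x_j)$ is \emph{regular} if each $x_i$ acts injectively on $R/(x_1,\dots,x_{i-1})$. We allow the empty sequence and sequences generating the unit ideal, and we regard the zero ring as perfect. The Koszul complex of a regular sequence $\xx$ of length $j$ resolves $R/\xx$. Hence $\pd_RR/\xx\leq j$, and $\Ext^j_R(R/\xx,E)\cong E/\xx E$ for every module $E$. We let $\Kcal_k=\Kcal_k(R)\subseteq\Pfin{k}$ be the set of modules $R/\xx$ with $\xx$ regular of length at most $k$.

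\subsection{}\label{ss:bass}
By Bass \cite{B60}, $R$ is perfect if and only if it has the descending chain condition on principal ideals, and in that case every module of finite projective dimension is projective; see also \cite[\S2]{FO}. For $a_1,a_2,\ldots\in R$, the direct limit of $R\xrightarrow{a_1}R\xrightarrow{a_2}\cdots$ belongs to $\Pcal_1$. If it is projective, then the chain of ideals $a_1\cdots a_nR$ stabilises \cite[Lemma 1.3]{B60}.

\subsection{}\label{ss:mccoy}
The \emph{content} $c(g)$ of $g\in R[X]$ is the ideal generated by its coefficients. We use two theorems of McCoy, see \cite{N76}. A polynomial is regular if and only if its content has zero annihilator. The maximal minors of an injective map $R^m\to R^n$ generate an ideal with zero annihilator.

\subsection{}\label{ss:tilt}
A Gabriel topology of finite type is a filter of ideals which is closed under products and has a basis of finitely generated ideals. By \cite[Theorem 6.2]{HS20}, the $n$-tilting classes correspond bijectively to the sequences $\Gcal_0\supseteq\dots\supseteq\Gcal_{n-1}$ of such topologies with $\Ext^j_R(R/I,R)=0$ for all $j$ and all finitely generated $I\in\Gcal_j$. The class given by a sequence is
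\[
\Tcal=\{N\mid\Tor^R_j(N,R/I)=0\text{ for all }j<n\text{ and all finitely generated }I\in\Gcal_j\}.
\]
The corresponding cotorsion pair is $(\Acal,\Tcal)$, where $\Acal={}^{\perp_1}\Tcal\subseteq\Pcal_n$. The pair $(\Acal_n,\Tcal_n)$ comes from the largest sequence, in which $\Gcal_j$ has as a basis the finitely generated ideals $I$ with $\Ext^i_R(R/I,R)=0$ for all $i\leq j$.

\subsection{}\label{ss:nagata}
Let $\Gcal$ be a Gabriel topology of finite type. A module is \emph{$\Gcal$-torsion} if each of its elements has annihilator in $\Gcal$. Since $c(fg)$ and $c(f)c(g)$ have the same radical, the polynomials with content in $\Gcal$ form a multiplicative set. The localisation $R(\Gcal)$ of $R[X]$ at this set is a familiar variant of the Nagata ring. It is flat over $R$, and $IR(\Gcal)=R(\Gcal)$ for $I\in\Gcal$. If $T\otimes_RR(\Gcal)=0$, then $T$ is $\Gcal$-torsion, because $gt=0$ in $T[X]$ means $c(g)t=0$ for $t\in T$.

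\subsection*{Commutative noetherian rings} For the rest of this section, $R$ is also noetherian.

\subsection{}\label{ss:noeth}
If $\Kdim R=d<\infty$, then every module of finite flat dimension belongs to $\Pcal_d$ \cite[II.3.2.6, II.3.2.7]{RG71}. Suppose that $(R,\mm)$ is local and $G$ is finitely generated. If $\pd_RG$ is finite, it is at most $\depth R$ by the Auslander--Buchsbaum formula. If $x\in\mm\setminus\mm^2$ is regular, $xG=0$ and $G\neq0$, then $\pd_RG=\pd_{R/x}G+1$, and in particular the two sides are finite together. This is a theorem of Nagata, see \cite[Theorem 2.2.3]{Av98}.

\subsection{}\label{ss:serre}
Serre's condition $(S_k)$ requires $\depth R_\pp\geq\min\{k,\Kdim R_\pp\}$ for all primes $\pp$. Let $\xx$ be a regular sequence of length $j$. A prime $\pp\supseteq\xx$ has $\depth R_\pp\geq j$, with equality if and only if $\pp\in\Ass(R/\xx)$. The noetherian ring $Q(R/\xx)$ is perfect if and only if it is artinian, that is, $R/\xx$ has no embedded primes. It follows that $(S_k)$ implies Theorem~\ref{A}(ii).

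Conversely, assume Theorem~\ref{A}(ii) and let $\depth R_\pp<k$. A maximal regular sequence $\xx$ in $\pp$ has length $j\leq\depth R_\pp$, and $\pp$ lies in an associated prime of $R/\xx$. So $\pp$ is minimal over $\xx$ and has height at most $j$. Thus $(S_k)$ holds.

\section{Finite type of $(\Pcal_k,\Pcal_k^\perp)$ and perfect rings of quotients}

This section is devoted to Theorem~\ref{A}. Let $R$ be commutative, let $k\geq1$, and let $P$ be a based resolution of length $k$ of a module $M$, with basis $B$. Put $\Omega_j(M)=\Coker(P_{j+1}\to P_j)$. For a regular sequence $\xx$ of length $j$ we have
\begin{equation}\label{eq:tor}
H_i(P/\xx P)=\Tor_i^R(M,R/\xx)=0\quad\text{for }i>j.
\end{equation}
We call $P$ \emph{generically split} if $\Omega_j(M)\otimes_RQ(R/\xx)$ is a projective $Q(R/\xx)$-module for every regular sequence $\xx$ of length $j<k$.

\begin{lemma}\label{key}
Let $P$ be generically split. Every countable subset of $B$ is contained in a countable set $Y\subseteq B$ such that
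\begin{itemize}
\item[(i)] $P_Y$ is a subcomplex and $P/P_Y$ is a resolution,
\item[(ii)] $M_Y\in\Filt(\Kcal_k)^\oplus$.
\end{itemize}
\end{lemma}

\begin{proof}
For each regular sequence $\xx$ of length $j<k$, fix a contraction $h_\xx$ of $P\otimes_RQ(R/\xx)$ above $j$. For each $b\in B$, choose $s(\xx,b)\in R$, regular on $R/\xx$, such that $s(\xx,b)h_\xx(b)\in P/\xx P$. For $Y\subseteq B$, let $S(\xx,Y)$ be the multiplicative set generated by the elements $s(\xx,b)$, $b\in Y$.

Consider pairs $(Y,\Xi)$, where $Y\subseteq B$ and $\Xi$ is a set of regular sequences of length at most $k$, with the following properties.
\begin{itemize}
\item[(a)] $P_Y$ is a subcomplex and $\Xi$ contains the empty sequence.
\item[(b)] If $\xx\in\Xi$ has length less than $k$, then $h_\xx$ maps $P_Y\otimes_RQ(R/\xx)$ into itself, and $(\xx,s)\in\Xi$ for all $s\in S(\xx,Y)$.
\end{itemize}
For a countable pair, these requirements call for only countably many further elements. Adding them $\omega$ times, we obtain a countable pair satisfying (a) and (b) in which $Y$ contains the given set.

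Both assertions will be proved by descending induction on the length $j$ of $\xx\in\Xi$. In the inductive steps, a bar denotes reduction modulo $\xx$, and we put $S=S(\xx,Y)$ and $h=h_\xx$. Note that $h$ restricts to a contraction of $S^{-1}\bar P_Y$ above $j$.

(i) Let $C=P/P_Y$. We claim that $H_i(C/\xx C)=0$ for $i>j$; for the empty sequence this is (i). The claim is trivial for $j=k$. Let $j<k$ and $i>j$. For $s\in S$, the sequence
\[
0\to\bar C\xrightarrow{\,s\,}\bar C\to C/(\xx,s)C\to0
\]
is exact, and $H_{i+1}(C/(\xx,s)C)=0$ by induction. So $s$ acts injectively on $H_i(\bar C)$.

A class in $H_i(\bar C)$ is represented by some $w\in\bar P_i$ with $dw\in\bar P_Y$. Choose $s\in S$ such that $w'=s\,hdw$ lies in $\bar P_Y$. Then $dw'=s\,dhdw=s\,dw$. Hence $sw-w'$ is a cycle of $\bar P$, and it is a boundary by \eqref{eq:tor}. So $s$ kills the class of $w$, which is therefore zero.

(ii) Put $L_\xx=\Omega_j(M_Y)\otimes_RR/\xx$ and $\Bcal_\xx=\Filt(\Kcal_{k-j}(R/\xx))^\oplus$, a class of $R/\xx$-modules. We claim that $L_\xx\in\Bcal_\xx$; for the empty sequence this is (ii). If $j=k$, then $L_\xx$ is free over $R/\xx$.

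Let $j<k$. By \eqref{eq:tor} applied to the resolution $P_Y$, there is an exact sequence
\[
0\to K\to F\to L_\xx\to0,
\]
where $F=(\bar P_Y)_j$ and $K=\Omega_{j+1}(M_Y)\otimes_R\bar R$. For $s\in S$, induction gives $K/sK=L_{(\xx,s)}\in\Bcal_{(\xx,s)}\subseteq\Bcal_\xx$.

Enumerate $S=\{s_1,s_2,\dots\}$. If $S$ acts injectively on a module $G$, the submodules $(s_1\cdots s_n)^{-1}G/G$ filter $S^{-1}G/G$ with factors $G/s_nG$. Consequently $S^{-1}K/K$, $S^{-1}F/F$ and $S^{-1}\bar R$ belong to $\Bcal_\xx$, and $\pd_{\bar R}(S^{-1}F/F)\leq1$. Because of the contraction $h$, the module $S^{-1}L_\xx$ is projective over $S^{-1}\bar R$, so it also belongs to $\Bcal_\xx$.

The module $D=S^{-1}F/K$ fits into exact sequences
\[
0\to S^{-1}K/K\to D\to S^{-1}L_\xx\to0,\qquad 0\to L_\xx\to D\to S^{-1}F/F\to0.
\]
The first shows that $D\in\Bcal_\xx$. For an $\bar R$-module $N\in\Bcal_\xx^{\perp_1}$, the second gives an exact sequence
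\[
0=\Ext^1_{\bar R}(D,N)\to\Ext^1_{\bar R}(L_\xx,N)\to\Ext^2_{\bar R}(S^{-1}F/F,N)=0.
\]
Hence $L_\xx\in\Bcal_\xx$ by \S\ref{ss:filt}.
\end{proof}

\begin{prop}\label{suff}
If $Q(R/\xx)$ is perfect for every regular sequence $\xx$ of length less than $k$, then $\Pcal_k=\Filt(\Kcal_k)^\oplus$.
\end{prop}

\begin{proof}
By \eqref{eq:tor}, the module $\Omega_j(M)\otimes_RQ(R/\xx)$ has finite projective dimension over $Q(R/\xx)$, where $j$ is the length of $\xx$. By \S\ref{ss:bass}, \emph{every} based resolution of length $k$ is therefore generically split.

Let $P$ resolve $M\in\Pcal_k$. We construct a continuous chain of sets $Y_\alpha\subseteq B$, with $Y_0=\emptyset$, such that $P_{Y_\alpha}$ is a subcomplex and $P/P_{Y_\alpha}$ is a resolution. These properties pass to unions of chains, as direct limits are exact. If $Y_\alpha\neq B$, Lemma~\ref{key} applied to $P/P_{Y_\alpha}$ yields a nonempty set $Y\subseteq B\setminus Y_\alpha$, and we put $Y_{\alpha+1}=Y_\alpha\cup Y$. The chain eventually reaches $B$. By \S\ref{ss:based} and Lemma~\ref{key}(ii), the modules $M_{Y_\alpha}$ filter $M$ with factors in $\Filt(\Kcal_k)^\oplus$. Now apply \S\ref{ss:filt}.
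\end{proof}

We turn to the converse. A total ring of quotients can have nonzero small finitistic dimension. We avoid this difficulty by adjoining a variable, as in the theory of polynomial grade \cite{N76}.

\begin{lemma}\label{poly}
Let $A$ be a commutative ring and $\Qt=Q(A[X])$.
\begin{itemize}
\item[(i)] A $\Qt$-module with a finite resolution by finitely generated projectives is projective.
\item[(ii)] If $F\otimes_A\Qt$ is projective over $\Qt$ for all $F\in\Pcal_1(A)$, then $Q(A)$ is perfect.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to split every monomorphism between finitely generated projective $\Qt$-modules. After adding complements, we may assume that both are free. By \S\ref{ss:mccoy}, the ideal $J$ of maximal minors has zero annihilator. Choose generators $g_1,\dots,g_r\in A[X]$ of $J$. For large $m$, the polynomial $g=\sum_iX^{im}g_i\in J$ has content $\sum_ic(g_i)$, whose annihilator in $A$ is zero. So $g$ is regular and $J=\Qt$. Hence the monomorphism splits.

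(ii) By \S\ref{ss:bass}, the chain $a_1\cdots a_n\Qt$ stabilises for all $a_1,a_2,\ldots\in A$. Let $U$ be the image of $\Spec\Qt$ in $\Spec A$.

Every $\pp\in U$ is a minimal prime. Otherwise, choose a prime $\qq\subsetneq\pp$ and $a\in\pp\setminus\qq$. By flatness, there are primes $\mathfrak Q\subseteq\mathfrak P$ of $\Qt$ over $\qq$ and $\pp$. We have $a^n(1-au)=0$ for some $n$ and some $u\in\Qt$. Then $1-au\in\mathfrak Q\subseteq\mathfrak P$, which contradicts $a\in\mathfrak P$.

Every $\pp\in U$ is isolated in $U$. Otherwise, given $a_1,\dots,a_n\notin\pp$, there is $\qq\in U\setminus\{\pp\}$ with $a_1\cdots a_n\notin\qq$, and we can choose $a_{n+1}\in\qq\setminus\pp$. The resulting chain $a_1\cdots a_n\Qt$ would be strictly descending. As $U$ is also quasi-compact, it is finite.

An element of $A$ lying in no member of $U$ is invertible in $\Qt$, and so is regular in $A$. By prime avoidance and minimality, every prime of $A$ consisting of zero divisors belongs to $U$. Therefore the flat map $Q(A)\to\Qt$ is faithfully flat. Each descending chain of principal ideals of $Q(A)$ has the form $a_1\cdots a_nQ(A)$ with $a_i\in A$, so it stabilises.
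\end{proof}

\begin{prop}\label{nec}
If $\Pcal_k=\Acal_k$, then $Q(R/\xx)$ is perfect for every regular sequence $\xx$ of length $j<k$.
\end{prop}

\begin{proof}
Put $A=R/\xx$ and $\Qt=Q(A[X])$, and let $E$ be a $\Qt$-module. Let $G\in\Pfin{k}$, with a finite resolution $C$ by finitely generated projectives. As $\Qt$ is flat over $A$, the complex $C\otimes_R\Qt$ is exact in degrees above $j$. By Lemma~\ref{poly}(i) and \S\ref{ss:contr}, it has a contraction above $j$. Hence $\Ext_R^{j+1}(G,E)=0$. By Eklof's Lemma, $\Ext_R^{j+1}(-,E)$ vanishes on $\Acal_k=\Pcal_k$.

Let $F\in\Pcal_1(A)$, with a free resolution $0\to L_1\to L_0\to F\to0$ over $A$. Then $F\in\Pcal_{j+1}(R)\subseteq\Pcal_k(R)$. So $\Ext^j_R(L_0,E)\to\Ext^j_R(L_1,E)$ is surjective. For free $A$-modules $L$ there are natural isomorphisms
\[
\Ext^j_R(L,E)\cong\Hom_A(L,\Ext^j_R(A,E))\cong\Hom_A(L,E),
\]
see \S\ref{ss:reg}. It follows that $\Ext^1_{\Qt}(F\otimes_A\Qt,E)\cong\Ext^1_A(F,E)=0$. Since $E$ was arbitrary, $F\otimes_A\Qt$ is projective, and Lemma~\ref{poly}(ii) applies.
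\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For $k=0$ all three statements hold. For $k\geq1$, Propositions~\ref{nec} and~\ref{suff} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Finally, (iii)$\Rightarrow$(i) because $\Kcal_k\subseteq\Pfin{k}$.
\end{proof}

\begin{ex}
The pair $(\Pcal_2,\Pcal_2^\perp)$ is of finite type over every Krull domain. Indeed, for $s\neq0$ the ring $Q(R/s)$ is the product of the artinian rings $R_\pp/sR_\pp$ over the finitely many primes $\pp\ni s$ of height one.

Over a polynomial ring in any set of variables over a field, the finite type holds for all $k$. A regular sequence involves only finitely many variables, so $Q(R/\xx)$ is the total ring of quotients of a polynomial ring over an artinian ring. Such a ring is a finite product of local rings with nilpotent maximal ideals, hence perfect.
\end{ex}

\begin{rmk}\label{vnr}
By Theorem~\ref{A}, the finite type of $\Pcal_{k+1}$ implies that of $\Pcal_k$ over every commutative ring. This fails for artin algebras \cite[\S9]{BH09}. On the other hand, the finite type cannot in general be tested at primes. A commutative von Neumann regular ring which is not semisimple has $\Acal_k=\Pcal_0\neq\Pcal_k$ for $k\geq1$, although all its localisations at primes are fields.
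\end{rmk}

\section{The class $\Acal_k$ and the Auslander--Buchsbaum inequality}

Here we prove Theorem~\ref{B}. Let $R$ be commutative noetherian and $k\geq1$. We say that $M$ satisfies (AB) if $\pd_{R_\pp}M_\pp\leq\depth R_\pp$ for all primes $\pp$. The kernel of an epimorphism between two such modules again satisfies (AB). The following lemma is a closing-off argument in the tradition of Kaplansky and of Raynaud and Gruson.

\begin{lemma}\label{club}
Let $M$ satisfy \textup{(AB)} and have a based resolution $P$ of length $k$ whose basis $B$ is uncountable. Then $B$ is the union of a continuous chain of sets $Y$ with $|Y|<|B|$ such that $P_Y$ is a subcomplex, $P/P_Y$ is a resolution, and $M/M_Y$ satisfies \textup{(AB)}.
\end{lemma}

\begin{proof}
For each prime $\qq$, fix a contraction $h_\qq$ of $P\otimes_RR_\qq$ above $\depth R_\qq$. Also fix $s_\qq\notin\qq$ annihilating the kernel of $R\to R_\qq$. For a subring $T\subseteq R$, let $\mathfrak X(T)$ be the union of the finite sets $\Ass(R/\xx)$, where $\xx$ runs over the $R$-regular sequences with entries in $T$. Call a pair $(Y,T)$, with $Y\subseteq B$, \emph{saturated} if the following hold.
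\begin{itemize}
\item[(a)] $P_Y$ is a subcomplex and $P_Y\cap dP=dP_Y$.
\item[(b)] If $\qq\in\mathfrak X(T)$, then $s_\qq\in T$, and for each $b\in Y$ there is $t\in T\setminus\qq$ such that $t\,h_\qq(b)$ lies in the image of $P_Y\to P\otimes_RR_\qq$.
\end{itemize}
Unions of chains of saturated pairs are saturated. Since $R$ is noetherian, each submodule of $P_Y$ is generated by at most $|Y|+\aleph_0$ elements. So every pair $(Y,T)$ can be enlarged, in $\omega$ steps, to a saturated pair of cardinality at most $|Y|+|T|+\aleph_0$. Hence there is a continuous chain of saturated pairs, each of cardinality less than $|B|$, whose first components exhaust $B$.

Let $(Y,T)$ be saturated. By (a), $P/P_Y$ is a resolution. We check (AB) for $M/M_Y$ at a prime $\pp$. If $\pp\in\mathfrak X(T)$, then $h_\pp$ induces a contraction of $(P/P_Y)\otimes_RR_\pp$ above $\depth R_\pp$, and we are done.

Suppose that $\pp\notin\mathfrak X(T)$. Let $\xx$ be maximal among the $R$-regular sequences with entries in $\pp\cap T$, and let $j$ be its length. Every element of $\pp\cap T$ lies in an associated prime of $R/\xx$. By prime avoidance in $T$, we get $\pp\cap T\subseteq\qq$ for some $\qq\in\Ass(R/\xx)$. By \S\ref{ss:serre}, we have $\depth R_\qq=j<\depth R_\pp$.

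Put $S=T\setminus\qq$. By (b), $S^{-1}P_Y$ embeds in $P\otimes_RR_\qq$ and is stable under $h_\qq$. So $\pd_{S^{-1}R}S^{-1}M_Y\leq j$. As $S\cap\pp=\emptyset$, also $\pd_{R_\pp}(M_Y)_\pp\leq j$. Therefore
\[
\pd_{R_\pp}(M/M_Y)_\pp\leq\max\{\pd_{R_\pp}M_\pp,\,j+1\}\leq\depth R_\pp.\qedhere
\]
\end{proof}

\begin{prop}\label{AB}
If $M\in\Pcal_k$ satisfies \textup{(AB)}, then $M\in\Filt(\Kcal_k)^\oplus$.
\end{prop}

\begin{proof}
Let $P$ be a based resolution of $M$ of length $k$, with basis $B$. We use induction on $|B|$.

Suppose that $B$ is countable. Let $\xx$ be a regular sequence of length $j<k$. The ring $Q=Q(R/\xx)$ is semilocal, and its localisations at maximal ideals have the form $R_\pp/\xx R_\pp$ with $\pp\in\Ass(R/\xx)$. For these primes $\depth R_\pp=j$, so $\Omega_j(M)_\pp$ is projective. Projectivity descends along faithfully flat ring maps, see \cite[II.3.1.4]{RG71} and \cite[Tag 05A9]{Stacks}. Applying this to $Q\to\prod_\mm Q_\mm$, we see that $\Omega_j(M)\otimes_RQ$ is projective. So $P$ is generically split, and Lemma~\ref{key} with $Y=B$ gives the result.

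Suppose that $B$ is uncountable, and take a chain $(Y_\alpha)$ as in Lemma~\ref{club}, starting with the empty set. The factor $M_{Y_{\alpha+1}}/M_{Y_\alpha}$ is the kernel of $M/M_{Y_\alpha}\to M/M_{Y_{\alpha+1}}$, so it satisfies (AB). It is resolved by $P_{Y_{\alpha+1}}/P_{Y_\alpha}$, whose basis has smaller cardinality. By induction all the factors belong to $\Filt(\Kcal_k)^\oplus$, and hence so does $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The case $k=0$ is trivial. The modules in $\Pfin{k}$ satisfy (AB) by \S\ref{ss:noeth}, and (AB) passes to filtrations and direct summands. The converse is Proposition~\ref{AB}.
\end{proof}

\section{The left-hand class of a tilting cotorsion pair}

We now prove Theorem~\ref{C}. The first lemma holds over any ring. For a complex $C$, write $H^i(C;N)=H^i(\Hom_R(C,N))$ and $C^*=\Hom_R(C,R)$.

\begin{lemma}\label{tower}
Let $N$ be a module and $C$ a based complex of length $n\geq1$. Suppose that $C$ is the union of an ascending chain of subcomplexes $C(m)$, $m\in\mathbb Z$, spanned by finite subsets of the basis, with $C(m)=0$ for $m\leq0$. For $a\leq b$, let
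\[
\phi_{a,b}\colon C(b)/C(a)\to C(b+1)/C(a+1)
\]
be the canonical map. Assume that for all $a\leq b$ and $0\leq p<n$, the map $H^{p+1}(\phi_{a,b}^*)$ factors through a left module $T$ with $\Tor^R_p(N,T)=0$. Then $H^1(C;N)=0$.
\end{lemma}

\begin{proof}
Let $A$ be a based complex of length $n$ with a finite basis. Then $\Hom_R(A,N)\cong N\otimes_RA^*$, and there is a natural K\"unneth spectral sequence
\[
\Tor_p^R(N,H^q(A^*))\Longrightarrow H^{q-p}(A;N).
\]
So $H^1(A;N)$ has a natural filtration with $n$ factors, which are subquotients of $\Tor_p^R(N,H^{p+1}(A^*))$ for $0\leq p<n$. Each $\phi_{a,b}$ induces zero on these factors. Composing $n$ such maps, we find that
\begin{equation}\label{eq:zero}
H^1\bigl(C(b+n)/C(a+n);N\bigr)\to H^1\bigl(C(b)/C(a);N\bigr)\quad\text{is zero for all }a\leq b.
\end{equation}
Taking $a=-n$ gives $\varprojlim_mH^1(C(m);N)=0$.

Next, let $\eta\in H^0(C(a+n);N)$ and $b\geq a$. The obstruction to extending $\eta|_{C(a)}$ to $C(b)$ is its image in $H^1(C(b)/C(a);N)$ under the connecting map. By naturality, it comes from $H^1(C(b+n)/C(a+n);N)$, so it vanishes by \eqref{eq:zero}. Thus the tower $H^0(C(m);N)$ satisfies the Mittag-Leffler condition, and its $\varprojlim^1$ is zero.

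The tower of complexes $\Hom_R(C(m),N)$ has surjective transition maps. The lemma now follows from the exact sequence \cite[Theorem 3.5.8]{Wei94}
\[
0\to{\varprojlim}^1H^0(C(m);N)\to H^1(C;N)\to\varprojlim H^1(C(m);N)\to0.\qedhere
\]
\end{proof}

For the rest of the section, $R$ is commutative, $n\geq1$, and $(\Acal,\Tcal)$ and $\Gcal_0,\dots,\Gcal_{n-1}$ are as in \S\ref{ss:tilt}. We abbreviate $R_j=R(\Gcal_j)$.

\begin{prop}\label{Cif}
If $M\in\Pcal_n$ and $\pd_{R_j}(M\otimes_RR_j)\leq j$ for all $j<n$, then $M\in\Acal$.
\end{prop}

\begin{proof}
Let $N\in\Tcal$. First, $\Tor^R_p(N,T)=0$ for every $\Gcal_p$-torsion module $T$ and $p<n$. To see this, present $T$ as a quotient of a direct sum of modules $R/I$ with $I\in\Gcal_p$ finitely generated. This settles $p=0$. For $p>0$ the kernel $T'$ is $\Gcal_{p-1}$-torsion, and $\Tor^R_p(N,T)$ embeds in $\Tor^R_{p-1}(N,T')$, which is zero by induction.

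Take a based resolution $P$ of $M$ of length $n$, with basis $B$, and contractions $h_j$ of $P\otimes_RR_j$ above $j$ for $j<n$. Call $Y\subseteq B$ \emph{stable} if $P_Y$ is a subcomplex and each $h_j$ preserves $P_Y\otimes_RR_j$. Unions of stable sets are stable, and every basis element lies in a countable stable set. So $B$ is the union of a continuous chain of stable sets $Y_\alpha$ with $Y_0=\emptyset$ and countable successive differences.

Fix $\alpha$ and put $C=P_{Y_{\alpha+1}}/P_{Y_\alpha}$. The maps $h_j$ induce contractions of $C\otimes_RR_j$ above $j$. Choose finite subcomplexes $C(m)$ as in Lemma~\ref{tower} with $h_j(C(m)\otimes_RR_j)\subseteq C(m+1)\otimes_RR_j$ for all $j$ and $m$. Then $h_p$ induces a map
\[
h\colon\bigl(C(b)/C(a)\bigr)\otimes_RR_p\to\bigl(C(b+1)/C(a+1)\bigr)\otimes_RR_p
\]
with $dh+hd=\phi_{a,b}\otimes R_p$ in degree $p+1$. By flatness, $H^{p+1}(\phi_{a,b}^*)\otimes_RR_p=0$, and so the image of $H^{p+1}(\phi_{a,b}^*)$ is $\Gcal_p$-torsion by \S\ref{ss:nagata}. Lemma~\ref{tower} gives $H^1(C;N)=0$.

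We finish as in the proof of Eklof's Lemma. Let $\xi\colon P_1\to N$ be a cocycle. We construct compatible maps $\eta_\alpha\colon(P_{Y_\alpha})_0\to N$ with $\eta_\alpha d=\xi$ on $(P_{Y_\alpha})_1$, taking unions at limit steps. Given $\eta_\alpha$, extend it to any map $\eta'$ on $(P_{Y_{\alpha+1}})_0$. Then $\xi-\eta'd$ induces a cocycle on $C=P_{Y_{\alpha+1}}/P_{Y_\alpha}$. It equals $\eta''d$ for some $\eta''\colon C_0\to N$, and we put $\eta_{\alpha+1}=\eta'+\eta''$. Hence $\xi$ is a coboundary, and $\Ext_R^1(M,N)=0$.
\end{proof}

\begin{prop}\label{Conly}
If $M\in\Acal$, then $\pd_{R_j}(M\otimes_RR_j)\leq j$ for all $j<n$.
\end{prop}

\begin{proof}
Let $E$ be an $R_j$-module, and let $N^l$ be its $l$-th cosyzygy over $R_j$. We claim that $N^j\in\Tcal$. Let $I\in\Gcal_i$ be finitely generated. If $i\geq j$, then $IR_j=R_j$, and so $\Tor^R_i(N^j,R/I)=0$.

Let $i<j$. Injective $R_j$-modules are injective over $R$, so they belong to $\Tcal$. As $I\in\Gcal_m$ for all $m\leq i$, the functors $\Tor^R_m(-,R/I)$ with $m\leq i$ vanish on them. By dimension shifting, $\Tor^R_i(N^j,R/I)$ embeds in $N^{j-i}\otimes_RR/I$. This module is zero, since $N^{j-i}$ is a quotient of an injective module. The claim follows, and therefore
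\[
\Ext^{j+1}_{R_j}(M\otimes_RR_j,E)\cong\Ext^1_{R_j}(M\otimes_RR_j,N^j)\cong\Ext^1_R(M,N^j)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For $n=0$ we have $\Acal=\Pcal_0$. For $n\geq1$, combine Propositions~\ref{Cif} and~\ref{Conly} with the inclusion $\Acal\subseteq\Pcal_n$.
\end{proof}

\section{Filtrations without direct summands}

The subject of this section is Theorem~\ref{D}. The obstruction to a filtration lies in the linear part of a presentation.

\begin{lemma}\label{linear}
Let $(A,\nn,\kappa)$ be a commutative noetherian local ring, and let $y_1,\dots,y_r\in\nn$ be linearly independent modulo $\nn^2$. Let $F$ be a flat module with $\bar F=F/\nn F\neq0$, and let $\Phi_1=1,\Phi_2,\dots,\Phi_r$ be endomorphisms of $F$. Assume that
\begin{itemize}
\item[(a)] $\Phi=\sum_iy_i\Phi_i$ is injective, and $M=\Coker\Phi$ is annihilated by a regular element of $A$,
\item[(b)] no nonzero finite dimensional subspace of $\bar F$ is invariant under all the $\Phi_i$.
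\end{itemize}
Then $M$ is not $\Pfin{1}(A)$-filtered.
\end{lemma}

\begin{proof}
We have $M/\nn M=\bar F\neq0$. If $M$ is filtered, the first nonzero term $N$ of the filtration belongs to $\Pfin{1}(A)$, and $\pd_AM/N\leq1$. Since a regular element annihilates $N$, its minimal free resolution has the form $0\to A^m\xrightarrow{\Psi}A^m\to N\to0$ with $m\geq1$. Lift the inclusion $N\to M$ to maps $\alpha_0,\alpha_1\colon A^m\to F$ with $\Phi\alpha_1=\alpha_0\Psi$. Let $W_0,W_1\subseteq\bar F$ be the images of their reductions modulo $\nn$.

Both $\Phi$ and $\Psi$ vanish modulo $\nn$, so the reduction of $\alpha_1$ is the map $\Tor^A_1(N,\kappa)\to\Tor^A_1(M,\kappa)$. It is injective because $\Tor_2^A(M/N,\kappa)=0$. Hence $\dim_\kappa W_1=m\geq\dim_\kappa W_0$.

By flatness, $\nn F/\nn^2F\cong\nn/\nn^2\otimes_\kappa\bar F$. The equation $\Phi\alpha_1=\alpha_0\Psi$ shows that $\sum_iy_i\otimes\Phi_iw\in\nn/\nn^2\otimes_\kappa W_0$ for all $w\in W_1$. So $\Phi_iW_1\subseteq W_0$ for every $i$. For $i=1$ this forces $W_1=W_0$, which contradicts (b).
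\end{proof}

\begin{prop}\label{Dnec}
Let $R$ be commutative noetherian, $k\geq1$, and suppose that $\Pcal_k=\Filt(\Pfin{k})$. Then for each maximal ideal $\mm$ of positive height, $R_\mm$ is regular of dimension at most $k+1$.
\end{prop}

\begin{proof}
Suppose that the conclusion fails at $\mm$. The ring $R$ satisfies $(S_k)$ by Theorem~\ref{A} and \S\ref{ss:serre}, so $c=\min\{k,\depth R_\mm\}\geq1$. As $\mm$ is maximal, its grade is $\depth R_\mm$. By prime avoidance, there is an $R$-regular sequence $x_1,\dots,x_{c-1},z$ in $\mm$ which is linearly independent modulo $\mm^2$. Put $\bar R=R/(x_1,\dots,x_{c-1})$ and $A=\bar R_\mm$. Let $\nn$ and $\kappa$ be the maximal ideal and the residue field of $A$.

Let $M$ be an $\bar R$-module belonging to $\Pcal_k(R)$. Localising a $\Pfin{k}$-filtration of $M$, we see that $M_\mm$ is filtered by finitely generated $A$-modules of projective dimension at most $c$ over $R_\mm$. By Nagata's theorem (\S\ref{ss:noeth}), these belong to $\Pfin{1}(A)$. So it suffices to find such an $M$ for which $M_\mm$ is as in Lemma~\ref{linear}. We distinguish two cases according to the embedding dimension $\edim A=\edim R_\mm-c+1$.

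\emph{Case 1: $\edim A\geq3$.} Choose $x,y\in\mm$ such that $z,x,y$ are linearly independent in $\nn/\nn^2$. Consider the classical pencil of nilpotent matrices
\[
Z=xU+yV=\begin{pmatrix}0&x&0\\y&0&x\\0&-y&0\end{pmatrix},\qquad Z^3=0,
\]
where $U$ and $V$ have integer entries. Let $M$ be the cokernel of $\Phi=z+tZ$ acting on $\bar R[t]^3$. Since $\Phi$ commutes with $z^2-ztZ+t^2Z^2$ and their product is $z^3$, the map $\Phi$ is injective and $z^3M=0$. Thus $\pd_{\bar R}M\leq1$ and $\pd_RM\leq c\leq k$.

We apply Lemma~\ref{linear} with $F=A[t]^3$ and the endomorphisms $1,tU,tV$. We have $UV=\mathrm{diag}(1,-1,0)$ and $VU=\mathrm{diag}(0,1,-1)$. For any nonzero $v\in\kappa[t]^3$, one of the sequences $(t^2UV)^mv$ and $(t^2VU)^mv$ therefore has unbounded degree. So (b) holds.

\emph{Case 2: $\edim A\leq2$.} Now $\edim R_\mm\leq c+1\leq k+1$, so by our assumption $R_\mm$ is not regular. Hence
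\[
c\leq\depth R_\mm\leq\Kdim R_\mm<\edim R_\mm\leq c+1.
\]
It follows that $\Kdim R_\mm=c$, that $\Kdim A=1$, and that $\nn$ is minimally generated by $z$ and one more element $y$.

Let $F=A[t]_{\nn A[t]}$, a one-dimensional noetherian local ring which is flat over $A$. The element $\Phi=z+ty$ is regular by \S\ref{ss:mccoy}. So $M=F/\Phi F$ is an artinian ring, and it is annihilated by a power of $\mm$. The field $\bar F=\kappa(t)$ has no nonzero finite dimensional $\kappa$-subspace invariant under $t$. Thus Lemma~\ref{linear} applies to $M=M_\mm$.

It remains to check that $M\in\Pcal_k(R)$. The flat dimension of $M$ over $R_\mm$ is finite, so $\pd_{R_\mm}M\leq c$ by \S\ref{ss:noeth}. Let $N$ be an $R$-module, and let $K$ be the kernel or the cokernel of $N\to N_\mm$. Then $\Ext^i_R(R/\mm,K)\cong\Ext^i_R(R/\mm,K_\mm)=0$ for all $i$. As $M$ has a finite filtration by $R/\mm$-vector spaces, $\Ext^i_R(M,K)=0$ for all $i$. Therefore $\Ext_R^i(M,N)\cong\Ext^i_{R_\mm}(M,N_\mm)=0$ for $i>c$.
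\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The maximal ideals of height zero are finitely many isolated points of $\Spec R$, so they split off an artinian factor. If $\Pcal_k=\Filt(\Pfin{k})$, the remaining factor is regular of dimension at most $k+1$ by Proposition~\ref{Dnec}.

For the converse, we may treat each factor separately. Over an artinian ring $\Pcal_k=\Pcal_0$, and projective modules are direct sums of finitely generated ones. Let $R$ be regular of dimension at most $k+1$. Its global dimension is at most $k+1$, so $\Pcal_k$ is closed under submodules. By Theorem~\ref{A}, each $M\in\Pcal_k$ is a submodule of a module with a $\Pfin{k}$-filtration $(L_\alpha)$. The factors of the continuous chain $(M\cap L_\alpha)$ embed in the modules $L_{\alpha+1}/L_\alpha$, so they belong to $\Pfin{k}$.
\end{proof}

\section{Finite type under Auslander's condition}

In this last section, $R$ is a left and right noetherian ring satisfying the hypothesis of Theorem~\ref{E}, and $k\geq1$.

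\begin{lemma}\label{grade}
Let $N\in\Tcal_k$, let $L$ be a finitely generated module, and let $0\leq p<k$. Then $\Tor^R_p(N,\Ext_R^{p+1}(L,R))=0$.
\end{lemma}

\begin{proof}
Let $F$ be a resolution of $T=\Ext^{p+1}_R(L,R)$ by finitely generated free left modules. By hypothesis, $0\to F_0^*\to\dots\to F_{p+1}^*$ is exact. So it resolves a module $G\in\Pfin{p+1}$. Since $\Hom_R(F_i^*,N)\cong N\otimes_RF_i$, we obtain $\Tor^R_p(N,T)\cong\Ext^1_R(G,N)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
Let $N\in\Tcal_k$ and $M\in\Pcal_k$. We must show that $\Ext^1_R(M,N)=0$. Over a noetherian ring, $M$ is filtered by countably generated modules in $\Pcal_k$, see \cite[II.3.2.5]{RG71} or \cite[\S8]{GT12}. So we may assume that $M$ has a based resolution $C$ of length $k$ with a countable basis. By noetherianity, we can choose finite subcomplexes $C(m)$ as in Lemma~\ref{tower} such that $C(m)\cap dC\subseteq dC(m+1)$.

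Each map $\phi_{a,b}$ induces zero on $H_i$ for $i\geq1$. This is clear for $a=b$, so let $a<b$. Take $v\in C(b)$ of degree $i$ with $dv\in C(a)$. Then $dv=dw$ for some $w\in C(a+1)$. The cycle $v-w\in C(b)$ is a boundary in $C$, and hence in $C(b+1)$, as required.

Let $A^{(0)}\to\dots\to A^{(k)}$ be $k$ consecutive maps of this kind. We use the standard ghost argument in the derived category. For $0\leq m<k$, the map $\tau_{\geq m+1}A^{(m)}\to\tau_{\geq m+1}A^{(m+1)}$ is zero on $H_{m+1}$, so it factors through $\tau_{\geq m+2}A^{(m+1)}$. Since $\tau_{\geq k+1}A^{(k)}=0$, the composite $\tau_{\geq1}A^{(0)}\to A^{(k)}$ vanishes. Thus $\phi\colon A^{(0)}\to A^{(k)}$ factors through the finitely generated module $L=H_0(A^{(0)})$, and $H^{p+1}(\phi^*)$ factors through $\Ext^{p+1}_R(L,R)$.

By Lemma~\ref{grade}, the chain of subcomplexes $C(km)$, $m\in\mathbb Z$, satisfies the hypothesis of Lemma~\ref{tower}. Hence $\Ext^1_R(M,N)=H^1(C;N)=0$.
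\end{proof}

\begin{rmk}
The hypothesis of Theorem~\ref{E} is not necessary. Over a commutative artinian local ring which is not Gorenstein, it fails for $k=1$ with $L$ the residue field, while $\Pcal_1=\Pcal_0$ is of finite type.
\end{rmk}

\end{document}
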